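# Nonperturbative field correlations across a fluctuating boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two massless one-dimensional scalar fields separated by a harmonically bound quantum wall of mass $m$ and frequency $\omega_0$. Second-order perturbation theory predicts a ground-state anticorrelation of the squared fields, which has been reported to decay as the inverse fourth power of the distance. We describe the wall by a finite plasma frequency and treat its motion without any expansion. The effective action of the wall turns out to be exactly convex. From this we prove that the anticorrelation is strict for every mass, temperature and pair of points. We then obtain its large-distance form with an error bound. In the vacuum it decays as the inverse third power of the distance, which corrects the published law. At nonzero temperature it tends to a negative constant. In both cases the amplitude is set by a single positive coefficient, equal to $1/m\omega_0^2$ up to a relative correction of order $\hbar\omega_p/mc^2$.

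## 1. Introduction

Reflecting boundaries modify the vacuum fluctuations of a field, as the Casimir effect shows [1], and a boundary in prescribed motion can convert these fluctuations into real quanta [2]. A boundary of finite mass is itself a quantum system with a fluctuating position. For small displacements its coupling to the field is described by the Law Hamiltonian [3], which predicts a change of the field energy density near the wall [4].

Montalbano, Armata, Rizzuto and Passante [5] found that such a wall also correlates the fields at its two sides. Their result is reviewed by Armata *et al.* [6]. At second order in the coupling, the squared fields at distances $x_1$ and $x_2$ from the wall are anticorrelated in the ground state. For $x_{1,2}\gg c/\omega_0$ these works give

$$C(x_1,x_2)\simeq-\frac{\hbar^3c^4}{2^9\pi^4m\omega_0^3}\,\frac1{x_1^2x_2^2}.\tag{1}$$

More recently, Cammarata *et al.* [7] showed, again at second order, that modes on opposite sides are entangled. Related studies concern the mass fluctuations of a mirror [8], its Euclidean effective action [9], and the noise and friction acting on it [10]. To our knowledge, the correlation across the wall has not been obtained beyond second order or at nonzero temperature.

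In this paper we determine the sign and the large-distance form of the correlation nonperturbatively, at all temperatures. In the vacuum we find

$$C(x_1,x_2)\simeq-\frac{\hbar^3c^3\chi}{2\pi^3}\,\frac{x_1^2+3x_1x_2+x_2^2}{x_1x_2(x_1+x_2)^3},\tag{2}$$

where $\chi>0$ for every mass, and $\chi\simeq1/m\omega_0^2$ for a heavy wall. At temperature $T>0$ we find $C\to-\chi(k_BT)^3$. The difference between (1) and (2) is not a higher-order effect: we show that the mode sum of [5,6] also behaves as (2). Our tools come from the theory of random interfaces with convex interactions [11–15]. The new ingredients are the convexity of the action induced by radiation pressure, and bounds on the field propagator near the fluctuating wall.

Section 2 introduces the model and its equilibrium state. Section 3 evaluates the correlation, and the results are stated there as Theorems 1–3. Section 4 contains our conclusions.

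## 2. The Hamiltonian model and the interacting equilibrium state

### 2.1 The model

With a mode cutoff, the Law Hamiltonian has a cubic potential and is unbounded below, so it has no exact equilibrium state. We keep the two independent fields of [5–7] and introduce the cutoff through the plasma frequency $\omega_p$ of the wall:

$$H=\frac{p^2}{2m}+\frac{\kappa q^2}2+\frac12\sum_{a=1,2}\int dy\left[\pi_a^2+(\partial_y\phi_a)^2+\omega_p^2U_a\phi_a^2\right].\tag{3}$$

Here $\kappa=m\omega_0^2$, $U_1=\theta(y-q)$, $U_2=\theta(q-y)$, and $\hbar=c=k_B=1$. Field 1 is massless to the left of the wall and field 2 to the right. Each is totally reflected below $\omega_p$. As in (1), the outer walls are at infinity. From now on we also set $\omega_p=1$. We study

$$C(x_1,x_2)=\langle\phi_1^2(-x_1)\phi_2^2(x_2)\rangle-\langle\phi_1^2(-x_1)\rangle\langle\phi_2^2(x_2)\rangle .$$

We define the state at temperature $T=1/\beta$ by the usual path integral on the cylinder $z=(\tau,y)$, where $\tau$ has period $\beta$. The free wall has a Gaussian measure $\mu_0$ with covariance

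$$\Gamma(\tau)=\sum_{n\in\mathbb Z}\frac{e^{-\omega_0|\tau+n\beta|}}{2m\omega_0}.$$

For a given path $q(\tau)$, the fields are independent and Gaussian, with propagators $G_a=(-\Delta+U_a)^{-1}$. Their renormalized squares are

$$g_a(z)=\lim_{z'\to z}\left[G_a(z,z')+\tfrac1{2\pi}\ln|z-z'|\right].$$

Integrating out the fields gives the measure $d\mu\propto e^{-W}d\mu_0$, with

$$W[q]=\frac12\sum_a\Big[\ln{\det}_2(1+G_a^0V_a)+\int V_a\,g_a^0\Big],\qquad V_a=U_a-U_a^0 .$$

The superscript 0 refers to $q=0$, and $\det_2$ is the Hilbert–Schmidt regularized determinant. No counterterm is needed, since $V_1+V_2=0$. Writing $z_1=(0,-x_1)$ and $z_2=(0,x_2)$, we have

$$C(x_1,x_2)=\mathrm{Cov}_\mu\big(g_1(z_1),g_2(z_2)\big).$$

Let $\Lambda\ge1$ be any upper bound for $\Gamma(0)$, $1/m$ and $T$. None of these is assumed small. For given $m$ and $\omega_0$, a single $\Lambda$ covers all temperatures in an interval $(0,T_0]$. We also fix $0<\delta<1/4$.

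The letter $K$, and the constants implied by $O(\cdot)$, depend only on $\Lambda$, $\delta$ and the order of the moment considered. We write $E$ for the average over $\mu$, $[X]_p=(E|X|^p)^{1/p}$, and $\|f\|_\nu$ for the $L^\nu$ norm on the time circle. The distance from the origin on that circle is $|\tau|_\beta$.

### 2.2 Convexity of the effective action

Let $w_\tau=(\tau,q(\tau))$ be a point of the wall's world line. The identity $\delta G_a=-G_a\,\delta U_a\,G_a$ gives

$$\frac{\delta g_1(z)}{\delta q(\tau)}=G_1(z,w_\tau)^2,\qquad\frac{\delta g_2(z)}{\delta q(\tau)}=-G_2(z,w_\tau)^2,\qquad\frac{\delta W}{\delta q(\tau)}=\frac{g_2(w_\tau)-g_1(w_\tau)}2.\tag{4}$$

To work in finite dimension, we divide the circle into $N$ slices $[\tau_i,\tau_i+\epsilon)$, with $\epsilon=\beta/N\le1$, and replace $q$ on each slice by $q_i=q(\tau_i)$. By Mehler's formula, the action of the $q_i$ is

$$S=\tfrac12\kappa_\epsilon\|q\|_2^2+\tfrac12m_\epsilon\|\nabla q\|_2^2+W .$$

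Here $\nabla$ is the difference quotient, $\kappa_\epsilon=(2m\omega_0/\epsilon)\tanh(\omega_0\epsilon/2)$ and $m_\epsilon=m\omega_0\epsilon/\sinh\omega_0\epsilon$. These tend to $\kappa$ and $m$, so we take $\epsilon$ small and drop the subscript.

Define

$$J(\tau,\tau')=\tfrac12\sum_aG_a(w_\tau,w_{\tau'})^2\ge0 .$$

By (4), for $i\ne j$ the derivative $\partial_j\partial_iW$ is minus the integral of $J$ over slices $i$ and $j$. Also by (4), $\partial_iW$ is unchanged when the whole path is translated, so it depends only on the differences $q_j-q_i$. Hence $W$ is $C^2$, and the rows of its Hessian sum to zero. The Hessian of $S$ is therefore $\kappa+L_q$, where

$$(v,L_qv)=m\|\nabla v\|_2^2+\frac12\iint d\tau\,d\tau'\,J(\tau,\tau')\,[v(\tau)-v(\tau')]^2\tag{5}$$

for step functions $v$. Thus $W$ is convex, and $-L_q$ generates a symmetric random walk on the slices.

Reflection exchanges the two fields, so $W$ is even. Since $W[0]=0$, convexity gives $W\ge0$. Comparison with flat walls at $\pm\max|q|$ bounds $g_a$, its gradient and $L_q$ polynomially in $\max|q|$. Also, $W$ and $g_a$ are continuous under uniform convergence of paths. By dominated convergence, the sliced correlation tends to $C$ as $N\to\infty$. All estimates below are uniform in $N$, and we take this limit at the end.

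### 2.3 Covariances and position fluctuations

Put $D_i=\epsilon^{-1}\partial_i$ and $\langle u,v\rangle=\epsilon\sum_iE[u_iv_i]$. Let $-\mathcal L=-D^*D$ be the generator of the Langevin diffusion $q_t$ with equilibrium measure $\mu$. The Helffer–Sjöstrand formula [11–13] reads

$$\mathrm{Cov}_\mu(F,F')=\langle DF,\mathcal R\,DF'\rangle,\qquad\mathcal R=(\mathcal L+L_q+\kappa)^{-1}.$$

It follows from $\mathrm{Cov}_\mu(F,F')=\int_0^\infty\langle DF,De^{-t\mathcal L}F'\rangle\,dt$ by differentiating the Langevin flow with respect to its initial point. The convexity and polynomial bounds above justify this step. With (4) we obtain the exact expression

$$C=-\langle A_1,\mathcal RA_2\rangle,\qquad A_a(\tau)=G_a(z_a,w_\tau)^2,\tag{6}$$

where functions of $\tau$ are averaged over each slice.

The operator $-(\mathcal L+L_q)$ generates a Markov process $(q_t,X_t)$, in which $X_t$ jumps between slices with the rates of $L_{q_t}$. Therefore

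$$\langle u,\mathcal Rv\rangle=\epsilon\sum_i\int_0^\infty dt\,e^{-\kappa t}\,E_i\big[u_i(q_0)\,v_{X_t}(q_t)\big].\tag{7}$$

Under $E_i$, the walker starts in slice $i$ and $q_0$ has law $\mu$. The process is reversible and covariant under shifts of the slices. Hence the path seen from the walker, $q_t(X_t+\cdot)$, has law $\mu$ for all $t$. Equation (5) also gives

$$0\le\mathcal R\le\Gamma\le1/\kappa,\qquad\mathcal R1=1/\kappa,\tag{8}$$

where $\Gamma=(\kappa+m\nabla^*\nabla)^{-1}$ is convolution with the free covariance.

Next we use Hargé's extension [15] of the Brascamp–Lieb moment inequality [14]. It states that multiplying a centred Gaussian measure by an even log-concave density cannot increase the mean of a convex function. Under $\mu_0$, the variance of $q$ is at most $\Lambda$, and that of an increment over a time $s$ is at most $|s|/m$. Kolmogorov's criterion then bounds every moment of the supremum over a unit interval. A union bound over unit intervals, with a sufficiently high moment, gives

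$$\Big[\sup_{|s|\le R}|q(\tau+s)|\Big]_p\le K(1+R)^{\delta/2},\qquad[q(\tau+s)-q(\tau)]_p\le K\sqrt{\frac{|s|+\epsilon}m}.\tag{9}$$

These bounds hold for $\mu_0$, and by Hargé's inequality for $\mu$.

## 3. Field observables at the two sides of the movable wall

### 3.1 The second-order correlation at large distances

We first return to the second-order mode sum, Eq. (12) of [6]. For cavities of length $L\to\infty$, with mode spacing $\pi/L$, it becomes

$$C^{(2)}=-\frac1{\pi^4m\omega_0}\int_0^\infty d^4k\;\sin k_1x_1\,\sin k_2x_1\,\sin k_3x_2\,\sin k_4x_2\;\mathcal D\,e^{-(\Omega_1+\Omega_2)/\omega_M}.$$

Here $\omega_M$ is the cutoff, $\Omega_1=k_1+k_2$, $\Omega_2=k_3+k_4$, and

$$\mathcal D=\frac1{(\omega_0+\Omega_1)(\omega_0+\Omega_2)}+\frac1{\Omega_1+\Omega_2}\left(\frac1{\omega_0+\Omega_1}+\frac1{\omega_0+\Omega_2}\right).$$

The continuum limit is normalized differently in [5,6], which affects only the prefactor. Separating the time orderings shows that

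$$2\mathcal D=\iint d\tau\,d\tau'\,e^{-\Omega_1|\tau|-\omega_0|\tau-\tau'|-\Omega_2|\tau'|}.$$

Each $k$ integral can now be done, using $\int_0^\infty dk\,e^{-k|\tau|}\sin kx=x/(x^2+\tau^2)$. Introduce the Poisson kernels

$$P_a(\tau)=\frac1\pi\sum_{n\in\mathbb Z}\frac{x_a}{x_a^2+(\tau+n\beta)^2},\qquad f_a=P_a^2,$$

where only $n=0$ remains at $T=0$. We obtain

$$C^{(2)}=-\iint d\tau\,d\tau'\,f_1(\tau)\,\Gamma(\tau-\tau')\,f_2(\tau').\tag{10}$$

The cutoff only shifts the argument of $f_a$ to $|\tau|+1/\omega_M$, and we omit it. For $T>0$ we define $C^{(2)}$ by (10), with the integrals taken over the circle.

When $x_a\gg1/\omega_0$, the kernel $\Gamma$ acts on $f_a$ as $\kappa^{-1}\delta(\tau-\tau')$. Thus $C^{(2)}\simeq-I_T/\kappa$, where $I_T=\int f_1f_2\,d\tau$.

The Fourier transform of $P_a$ is $e^{-|k|x_a}$. By convolution, that of $f_a$ is $Te^{-|k|x_a}(|n|+\coth2\pi Tx_a)$ at $k=2\pi Tn$. Parseval's identity gives

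$$I_T=T^3\sum_{n\in\mathbb Z}e^{-2\pi T|n|(x_1+x_2)}\,(|n|+\coth2\pi Tx_1)(|n|+\coth2\pi Tx_2),\tag{11}$$

and in the limit $T\to0$

$$I_0=\frac{x_1^2+3x_1x_2+x_2^2}{2\pi^3x_1x_2(x_1+x_2)^3}.\tag{12}$$

So the second-order correlation already decays as $x^{-3}$. The leading term comes from the denominator $\Omega_1+\Omega_2$, which is of order $1/x$ rather than $\omega_0$. It is lost in [5], where an exponential integral is expanded for large argument inside a frequency integral in which that argument is of order one.

### 3.2 Propagators near the fluctuating wall

To go beyond second order we need three estimates. We derive them for field 1 and drop its index. Those for field 2 follow by reflection. Put

$$\gamma(s)=|s|^{-\delta}(1+|s|)^{-2+2\delta}.$$

Since $\beta\ge1/\Lambda$, its periodization $\gamma_\beta$ satisfies $\gamma_\beta(s)\le K\gamma(|s|_\beta)$.

**Decay along the wall.** Extend $q$ periodically to the real line. The cylinder propagator is then the sum over images of the propagator on the plane. Let $\bar G(\tau,s)$ be the supremum of the planar propagator between $(\tau,y)$ and $(\tau+s,y')$ over

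$$|y|,|y'|\le\max\big(|q(\tau)|,|q(\tau+s)|\big),$$

the wall being either the path $q$ or the flat wall at $q(\tau)$. We show that

$$[\bar G(\tau,s)]_p\le K\gamma(s).\tag{13}$$

Let $k_t$ be the heat kernel of $-\partial_y^2+\theta(y)$. For $y\le0$, the eigenfunctions with energy $k^2<1$ are $\sqrt{2/\pi}\,\sin(k|y|+\arcsin k)$. They contribute at most $K(1+|y|)^2t^{-3/2}$ to $k_t(y,y)$. Higher energies contribute at most $e^{-t/2}k_{t/2}(y,y)$, and $k_t$ is bounded by the free heat kernel. By the Cauchy–Schwarz inequality,

$$k_t(y,y')\le K(1+|y|)(1+|y'|)\,t^{-1/2}(1+t)^{-1},\qquad y,y'\le0 .$$

In the Feynman–Kac formula for the planar propagator, condition on the $\tau$ component of the Brownian bridge. Let $M$ be the supremum of $|q|$ along this component. For either wall, the potential felt by the $y$ component is at least $\theta(y-M)$. Its weight is therefore at most $k_t(y-M,y'-M)$.

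The bridge is independent of $q$, and its mean range is $O(|s|+\sqrt t)$. Equation (9) and Minkowski's inequality give

$$[\bar G(\tau,s)]_p\le K\int_0^\infty\frac{dt}{t(1+t)}\,e^{-s^2/4t}\,(1+|s|+\sqrt t)^\delta\le K\gamma(s),$$

which is (13).

In particular, $EJ(\tau,\tau+s)\le K\gamma(|s|_\beta)^2$. For step functions, $\|v(\cdot+s)-v\|_2\le(|s|+\epsilon)\|\nabla v\|_2$. Since $\int\gamma(s)^2(1+|s|)^2ds$ is finite, (5) yields

$$E(v,L_qv)\le m_*\|\nabla v\|_2^2,\qquad m_*=m+K,\tag{14}$$

for nonrandom $v$.

This also controls the walker. Take $v=e^{2\pi i\tau/\beta}$ and use the spectral inequality $1-e^{-t(\mathcal L+L_q)}\le t(\mathcal L+L_q)$. We get $E_i|v(X_t)-v(X_0)|^2\le2tm_*(2\pi/\beta)^2$, and hence

$$E_i|X_t-X_0|_\beta^2\le\tfrac12\pi^2m_*t.\tag{15}$$

**The static mode.** Let $y_-=\max(-y,0)$. Let $u$ be the Dirichlet Green function of the half-cylinder $y<0$ with pole at $z_1$, extended by zero:

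$$u(\tau,y)=\frac1{4\pi}\sum_n\ln\frac{(\tau+n\beta)^2+(x_1+y_-)^2}{(\tau+n\beta)^2+(x_1-y_-)^2}.$$

Let $h$ be the solution of $(-\Delta+U)h=0$ for which $h-y_-$ is bounded. We have $-\Delta u=\delta_{z_1}-P(\tau)\delta(y)$ and $-\Delta y_-=-\delta(y)$. A bounded solution of the homogeneous equation vanishes, so

$$\begin{aligned}G(z_1,z)&=u(z)+\int dz'\,G(z,z')\big[P(\tau')\delta(y')-U(z')u(z')\big],\\ h(z)&=y_-+\int dz'\,G(z,z')\big[\delta(y')-U(z')y'_-\big].\end{aligned}\tag{16}$$

As $x_1\to\infty$ we have $P\to T$ and $u\to Ty_-$. Hence $\beta G(z_1,z)\to h(z)$.

Define $\rho(\tau)=h(w_\tau)^2$, which measures the pressure of this mode on the wall. Multiplying the equation for $h$ by $\partial_yh$ and integrating over the cylinder gives $\int_0^\beta\rho\,d\tau=\beta$. Each slice average of $\rho$ therefore has mean 1.

Now compare with the flat wall at $q(\tau)$, with propagator $G^\flat$ and static mode $h^\flat$. With $\xi=y-q(\tau)$, this mode equals $1-\xi$ for $\xi<0$ and $e^{-\xi}$ for $\xi>0$. In particular, $h^\flat(w_\tau)=1$. If $V$ is the difference of the two potentials, then

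$$h(w_\tau)=1-(GVh^\flat)(w_\tau),\qquad h(w_\tau)\ge\exp\big[-(G^\flat Vh^\flat)(w_\tau)\big].$$

The first relation is the resolvent identity. The second follows from Jensen's inequality in the Feynman–Kac formula, $G\ge G^\flat\exp(-G^\flat VG^\flat/G^\flat)$, evaluated at $(z_1,w_\tau)$ with $x_1\to\infty$.

With $\eta_s=|q(\tau+s)-q(\tau)|$, both integrals are bounded in modulus by

$$Y=\int_{\mathbb R}ds\,\bar G(\tau,s)\,\eta_s(1+\eta_s).$$

By (9), (13) and Hölder's inequality,

$$[Y]_p\le Km^{-1/2}\int\gamma(s)(1+|s|)^{1/2}ds\le Km^{-1/2}.$$

The slice averages of $\rho$ thus satisfy

$$E\rho=1,\qquad[\rho-1]_p\le Km^{-1/2},\qquad E\ln\rho\ge-Km^{-1/2}.\tag{17}$$

The moment bound also holds at each $\tau$.

**A distant point.** Let $x_1\ge1$ and $r=u-Py_-$. Then

$$|r(\tau,y)|\le K(1+|y|)^4e_0(\tau),\qquad e_0=x_1^{-1}P+x_1^{-2}\gamma_\beta.\tag{18}$$

For $y_-\le x_1/2$, note that $u$ is half the integral of the Poisson kernel over distances between $x_1-y_-$ and $x_1+y_-$. Since $|\partial P/\partial x_1|\le P/x_1$, this gives $|r|\le Ky_-^2P/x_1$.

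For $y_->x_1/2$, we have $Py_-\le2y_-^2P/x_1$. Moreover, the $n=0$ logarithm in $u$ is at most $\ln(1+8y_-^2/\tau^2)\le Ky_-^4x_1^{-2}\gamma(\tau)$, and likewise for the images. This proves (18).

Subtracting the two equations (16) gives

$$G(z_1,w_\tau)-P(\tau)h(w_\tau)=r(w_\tau)+\int dz'\,G(w_\tau,z')\Big\{[P(\tau')-P(\tau)][\delta(y')-Uy'_-]-Ur(z')\Big\}.$$

The integrand is supported in $|y'|\le|q(\tau')|$. By (9), (13) and (18), the fourth-moment norm of the left side is at most $Ke(\tau)$, where

$$e(\tau)=e_0(\tau)+\int_{\mathbb R}ds\,\gamma(s)\big[e_0(\tau+s)+|P(\tau+s)-P(\tau)|\big].$$

Let $\nu=2$ or $4$. The bound $|P'|\le P/x_1$ implies

$$\|P(\cdot+s)-P\|_\nu\le\min(2,|s|/x_1)\,\|P\|_\nu .$$

Also $\|\gamma_\beta\|_\nu\le K\le K^2x_1\|P\|_\nu$. Hence $\|e\|_\nu\le Kx_1^{-1+\delta}\|P\|_\nu$.

Squaring the propagator and setting $b=K(e^2+eP)$, we obtain for either field

$$A_a=f_a\rho_a+B_a,\qquad[B_a(\tau)]_2\le b_a(\tau),\qquad\|b_a\|_\nu\le Kx_a^{-1+\delta}\|f_a\|_\nu\quad(\nu=1,2).\tag{19}$$

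Since $|f_a'|\le2f_a/x_a$, this remains true after slice averaging, with $f_a$ evaluated at $\tau_i$.

### 3.3 The sign of the correlation

Every factor in (6) and (7) is nonnegative, so $C\le0$. We now show that strictness survives the limits $N\to\infty$ and $T\to0$.

Since $U_a\le1$, the propagator $G_a$ is at least the planar Green function of $-\Delta+1$. At separation $\ell$ the latter exceeds $e^{-2\ell}/2\pi$. Thus

$$A_a(\tau)\ge(2\pi)^{-2}\exp\big[-4(|x_a|+|\tau|_\beta+|q(\tau)|)\big].$$

Keep in (7) only the starting slices with $|\tau_i|_\beta\le1$, and apply Jensen's inequality. Using (9), (15) and the stationarity of the path seen from the walker, we find

$$-C\ge K^{-1}e^{-4(|x_1|+|x_2|)}\int_0^\infty dt\,e^{-\kappa t-K\sqrt{m_*t}}.$$

**Theorem 1.** *For all $m,\omega_0,\omega_p,T>0$ and all positions of the two points, $C(x_1,x_2)<0$. At fixed positions, $C$ stays bounded away from zero as $T\to0$.*

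### 3.4 The large-distance law

From now on $x=\min(x_1,x_2)\ge1$, and $\Lambda$ also bounds $x_1/x_2$ and $x_2/x_1$. Then $f_1/f_2$ is bounded above and below, so $\|f_1\|_2\|f_2\|_2\le KI_T$. Define

$$\chi=\frac1\beta\langle\rho_1,\mathcal R\rho_2\rangle=\int_0^\infty dt\,e^{-\kappa t}E_0\big[\rho_1(q_0,0)\,\rho_2(q_t,X_t)\big].$$

This coefficient does not depend on $x_1$ or $x_2$. Jensen's inequality and (17) give $\kappa\chi\ge e^{-K/\sqrt m}$. Since $\mathcal R1=1/\kappa$ and $E\rho_a=1$, we also have

$$\chi-\frac1\kappa=\frac1\beta\langle\rho_1-1,\mathcal R(\rho_2-1)\rangle .$$

By (8) and (17), this is at most $K/(m\kappa)$ in modulus.

Insert (19) into (6). Because $\mathcal R\le1/\kappa$, the terms containing $B_1$ or $B_2$ are at most $Kx^{-1+\delta}I_T/\kappa$. By (7) and shift covariance, the remaining term is

$$\langle f_1\rho_1,\mathcal Rf_2\rho_2\rangle=\int_0^\infty dt\,e^{-\kappa t}E_0\big[\rho_1(q_0,0)\,\rho_2(q_t,X_t)\,\Phi(X_t)\big],$$

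where $\Phi(s)=\epsilon\sum_if_1(\tau_i)f_2(\tau_i+s)$.

Replacing $\Phi(X_t)$ by $\Phi(0)$ gives $\chi I_T$ as $N\to\infty$. To bound the error, note that $|\Phi(s)-\Phi(0)|\le KI_T|s|_\beta/x$. By Hölder's inequality, (15) and (17), the error is at most

$$\frac{KI_T}x\int_0^\infty dt\,e^{-\kappa t}\sqrt{m_*t}\le\frac{KI_T}{\kappa\,\omega_0x},$$

where we used $m_*\le Km$.

The bounds are uniform in $N$, and $I_T\to T^3$ as $x\to\infty$. Every limit point of $\chi$ as $N\to\infty$ therefore equals $-T^{-3}\lim_{x\to\infty}C(x,x)$, so $\chi$ converges. Restoring $\omega_p$, $\hbar$ and $c$, we have proved the following.

**Theorem 2.** *For all $m,\omega_0,\omega_p,T>0$ there is a coefficient $\chi>0$ such that, for $x\ge c/\omega_p$ and $x_1/x_2$ bounded above and below,*

$$C(x_1,x_2)=-\hbar^3c^3\,\chi\,I_T(x_1,x_2)\left[1+O\!\left(\Big(\frac c{\omega_px}\Big)^{1-\delta}+\frac c{\omega_0x}\right)\right].\tag{20}$$

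*Here $I_T$ is given by (11), with $T$ replaced by $k_BT/\hbar c$. The coefficient satisfies*

$$m\omega_0^2\chi\ge\exp\left(-K\sqrt{\frac{\hbar\omega_p}{mc^2}}\right),\qquad|m\omega_0^2\chi-1|\le K\,\frac{\hbar\omega_p}{mc^2}.\tag{21}$$

*All constants are uniform as $T\to0$.*

For the vacuum, take any sequence $T\to0$ along which $\chi$ converges. Such sequences exist, and the limit is positive, by (21). Every limit point of $C$ along the sequence obeys (20) with $I_0$, which is the law (2). At equal distances it reads

$$C(x,x)\simeq-\frac{5\hbar^3c^3\chi}{16\pi^3x^3}.$$

For a heavy wall this exceeds (1) by the factor $160\pi\,\omega_0x/c$. It also scales as $\omega_0^{-2}$ rather than $\omega_0^{-3}$.

At any fixed $T>0$, only the $n=0$ term of (11) survives at large distances, and

$$\lim_{x\to\infty}C(x,x)=-\chi\,(k_BT)^3 .$$

This constant has a simple interpretation. In one dimension the thermal value of $\langle\phi^2\rangle$ grows as $k_BTx$. A displacement $q$ then changes the two squared fields by $\pm k_BTq$, however far away they are, and the classical variance of $q$ is $k_BT/m\omega_0^2$.

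### 3.5 Accuracy of the second-order expression

For mechanical oscillators $c/\omega_0$ is a long distance, so it is useful to control shorter distances as well. Write $\|v\|_\Gamma^2=\langle v,\Gamma v\rangle$. We first show that

$$\min\big(\Gamma(0)\|f_a\|_1^2,\ \|f_a\|_2^2/\kappa\big)\le K\|f_a\|_\Gamma^2.\tag{22}$$

If $\omega_0x_a\ge1$, the inequality $f_a(\tau+s)\ge e^{-2|s|/x_a}f_a(\tau)$ gives $\|f_a\|_\Gamma^2\ge\|f_a\|_2^2/3\kappa$.

If $\omega_0x_a<1$, we use $\Gamma(s)\ge e^{-\omega_0|s|}\Gamma(0)$ on the arc $|\tau|_\beta\le x_a$. This arc carries a fixed fraction of $\|f_a\|_1=T\coth2\pi Tx_a$. Indeed, either it is the whole circle, or $\|f_a\|_1\le1/x_a$ while $P_a\ge1/(2\pi x_a)$ on the arc. This proves (22).

Now write $A_a-f_a=f_a(\rho_a-1)+B_a$. The kernel $\Gamma$ is positive, so a random function can be bounded in $\|\cdot\|_\Gamma$ by its pointwise root mean square. Equations (17), (19) and (22) then give

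$$\|A_a-f_a\|_\Gamma\le K\big(m^{-1/2}+x^{-1+\delta}\big)\|f_a\|_\Gamma .$$

Since $\mathcal R\le\Gamma$, we may replace $A_a$ by $f_a$ in (6) with the same relative error.

For nonrandom $f$, we restrict the variational formula

$$\langle f,\mathcal Rf\rangle=\sup_v\big[2\langle f,v\rangle-\langle v,\mathcal R^{-1}v\rangle\big]$$

to nonrandom $v$. By (14), this gives $\langle f,\mathcal Rf\rangle\ge(m/m_*)\|f\|_\Gamma^2$. On such functions, therefore, $0\le\Gamma-\mathcal R\le(K/m)\Gamma$. Finally, $\|f_1\|_\Gamma\|f_2\|_\Gamma\le K|C^{(2)}|$, because $f_1$ and $f_2$ are comparable.

**Theorem 3.** *For $x\ge c/\omega_p$ and $x_1/x_2$ bounded above and below, uniformly as $T\to0$,*

$$C=C^{(2)}\left[1+O\!\left(\sqrt{\frac{\hbar\omega_p}{mc^2}}+\Big(\frac c{\omega_px}\Big)^{1-\delta}\right)\right],$$

*with $C^{(2)}$ given by (10).*

The model (3) thus reproduces the mode sum of [5,6] for a heavy wall, at all distances well beyond the penetration depth, with a bound on the sum of all higher orders. As an example, take $m=10^{-21}$ kg, $\omega_0=10^6\ \mathrm s^{-1}$ and $\omega_p=10^{16}\ \mathrm s^{-1}$. Then $\hbar\omega_p/mc^2\approx10^{-14}$, and the zero-point amplitude is about one percent of $c/\omega_p$.

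## 4. Conclusion

We have studied the squared fields at the two sides of a quantum wall without expanding in its displacement. Translation invariance and the sign of the two-quantum exchange kernel $J$ make the effective action of the wall convex. As a result, the anticorrelation found at second order in [5,6] holds for every mass, temperature and distance.

In the vacuum the correlation decays as $x^{-3}$, rather than the reported $x^{-4}$. At nonzero temperature it approaches a negative constant. The crossover is given by the explicit function (11), and at large distances all higher orders enter through the single coefficient $\chi$.

The results concern one spatial dimension, two independent fields and a finite plasma frequency. We have not evaluated the constants in the error bounds. We have also not proved that the limit $T\to0$ is unique; the vacuum statements hold for each of its limit points.

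## References

[1] Casimir H B G 1948 *Proc. Kon. Ned. Akad. Wet.* **51** 793

[2] Moore G T 1970 *J. Math. Phys.* **11** 2679

[3] Law C K 1995 *Phys. Rev. A* **51** 2537

[4] Butera S and Passante R 2013 *Phys. Rev. Lett.* **111** 060403

[5] Montalbano F, Armata F, Rizzuto L and Passante R 2023 *Phys. Rev. D* **107** 056007

[6] Armata F, Butera S, Montalbano F, Passante R and Rizzuto L 2023 Field observables near a fluctuating boundary, arXiv:2304.05992

[7] Cammarata L G, Fazio T, Passante R and Rizzuto L 2026 Entanglement generation between field modes mediated by a fluctuating conducting wall, arXiv:2606.12338

[8] Jaekel M-T and Reynaud S, Quantum fluctuations of mass for a mirror in vacuum, arXiv:quant-ph/9801073

[9] Fosco C D, Lombardo F C and Mazzitelli F D 2007 Quantum dissipative effects in moving mirrors: a functional approach, arXiv:0705.2960

[10] Butera S 2023 Noise and dissipation on a moving mirror induced by the dynamical Casimir emission, arXiv:2306.03813

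[11] Helffer B and Sjöstrand J 1994 *J. Stat. Phys.* **74** 349

[12] Naddaf A and Spencer T 1997 *Commun. Math. Phys.* **183** 55

[13] Deuschel J-D, Giacomin G and Ioffe D 2000 *Probab. Theory Relat. Fields* **117** 49

[14] Brascamp H J and Lieb E H 1976 *J. Funct. Anal.* **22** 366

[15] Hargé G 2004 *Probab. Theory Relat. Fields* **130** 415
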